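\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\supp}{supp}

\title[The limits of monotone contact H-J equations]{Classification of the limits of viscosity solutions of monotone contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_0(x,p)$ be a continuous coercive Hamiltonian on a closed manifold, not necessarily convex, with critical value $c$. We determine all possible sets of limit points, as $\eps\to0_+$, of the viscosity solutions of
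\[
H(x,\partial_xu_\eps,\eps u_\eps)=c,
\]
where $H(x,p,u)$ is strictly increasing in $u$ and $H(x,p,0)=H_0(x,p)$. A critical solution occurs as the limit if and only if it satisfies two maximum principles, and the sets of limit points are exactly the continua of such solutions. For Tonelli $H_0$, these solutions are the minima of Peierls barriers over the closed subsets of the Aubry set that meet the support of every Mather measure. Up to closure, the non-degenerate $1$-jets in $u$ correspond to subsets of the Mather set. We also describe how the $1$-jet governs the distribution of the backward calibrated curves, and show how to prescribe that distribution. This answers a question of Wang, Yan and Zhang.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a compact connected Riemannian manifold without boundary. A Hamiltonian $H_0$ on $T^*M$ describes a motion without loss of energy. When $H_0$ is convex in the momentum, Aubry-Mather theory \cite{Ma} and weak KAM theory \cite{F} recover the action minimizing orbits from the viscosity solutions of $H_0(x,\partial_xu)=c$. For any continuous coercive $H_0$, convex or not, this equation is solvable for exactly one constant $c$ \cite{LPV}. We subtract that constant from $H_0$, so that the {\sf critical equation} reads
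\begin{equation}\label{eq:0}
H_0(x,\partial_xu)=0.
\end{equation}
Its solutions need not be unique, even up to additive constants.

Friction restores uniqueness. It is modelled by a contact Hamiltonian $H(x,p,u)$. We call $H$ a {\sf monotone extension} of $H_0$ if it satisfies the following standing assumptions:
\begin{description}
\item[(H1)] \textbf{Extension} $H$ is continuous on $T^*M\times\R$ and $H(x,p,0)=H_0(x,p)$.
\item[(H2)] \textbf{Coercivity} For each $u$, $H(x,p,u)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[(H3)] \textbf{Monotonicity} $H$ is strictly increasing in $u$.
\end{description}
For $\eps\in(0,1]$ the equation
\begin{equation}\label{eq:e}
H(x,\partial_xu_\eps,\eps u_\eps)=0
\end{equation}
has a unique viscosity solution. Let $\Omega(H)$ be the set of uniform limit points of $u_\eps$ as $\eps\to0_+$. It consists of solutions of \eqref{eq:0}, and the known convergence theorems give conditions under which it is a single point. Here we fix $H_0$, vary the dissipation, and ask which solutions can be selected.

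\begin{defn}
A solution $u$ of \eqref{eq:0} is {\sf balanced} if
\begin{description}
\item[(B1)] for every subsolution $v$ of \eqref{eq:0}, the maximum of $v-u$ over $M$ is attained at some point of $\{u\ge0\}$;
\item[(B2)] for every supersolution $w$ of \eqref{eq:0}, the minimum of $w-u$ over $M$ is attained at some point of $\{u\le0\}$.
\end{description}
The set of balanced solutions is denoted by $\cS\subset C(M)$.
\end{defn}

\begin{thm}[Main 1]\label{thm:1}
Let $H_0$ be continuous and coercive. Then $\cS$ is nonempty, compact and connected. A set $\cK\subset C(M)$ equals $\Omega(H)$ for some monotone extension $H$ if and only if $\cK$ is a nonempty compact connected subset of $\cS$. In that case one can take
\[
H(x,p,u)=H_0(x,p)+f(x,u),\qquad f\in C^\infty(M\times\R),
\]
with $\partial_uf$ bounded, and positive for $u\ne0$.

In particular, a function is the limit of the whole family $u_\eps$ for some monotone extension if and only if it is a balanced solution. The family converges for every monotone extension if and only if $\cS$ is a single point.
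\end{thm}

For the remaining results $H_0$ is {\sf Tonelli}: it is $C^2$ and superlinear in $p$, with $\partial_p^2H_0$ positive definite. We write $h^\infty$ for the Peierls barrier, $\cA$ and $\cM$ for the projected Aubry and Mather sets, and $\fM$ for the set of projected Mather measures (see Appendix \ref{a1}). A monotone extension is called {\sf regular} in either of two cases:
\begin{itemize}
\item $H$ is $C^2$, Tonelli for each fixed $u$, and $0<\partial_uH\le\Delta$ for a constant $\Delta$, as in \cite{WYZ};
\item $H=H_0+a(x)u$ with $a$ continuous and positive.
\end{itemize}
If $L$ is its Lagrangian, we call $a(x,v):=-\partial_uL(x,v,0)>0$ its {\sf $1$-jet}. For $y\in\cA$ we abbreviate $a(y)=a(y,v(y))$, where $v(y)$ is the velocity of the Aubry orbit through $y$. For a regular extension, $u_\eps$ is known to converge to
\begin{equation}\label{eq:ua}
u^a(x)=\min_{\mu\in\fM}\frac{\int h^\infty(y,x)\,a(y)\,d\mu(y)}{\int a\,d\mu}.
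\end{equation}
We call a closed set $Z\subset\cA$ a {\sf transversal} if it meets $\supp\mu$ for every $\mu\in\fM$, and we put
\[
h_Z(x):=\min_{z\in Z}h^\infty(z,x).
\]

\begin{thm}[Main 2]\label{thm:2}
Let $H_0$ be Tonelli.
\begin{enumerate}
\item $\cS=\{h_Z: Z\subset\cA\text{ is a transversal}\}$.
\item The closure of the set of limits of regular extensions is
\[
\{h_Z: Z\subset\cM\text{ is a transversal}\}.
\]
The limits of $H_0+a(x)u$ with smooth positive $a$ are already dense in it.
\end{enumerate}
\end{thm}

The third result concerns the dynamics. For a $1$-jet $a$ and $x\in M$, set
\[
\fF^a:=\Big\{\mu\in\fM:\int a\,u^a\,d\mu=0\Big\},\qquad
\fF^a_x:=\{\text{minimizers in \eqref{eq:ua}}\}.
\]
We shall see that these are closed faces of $\fM$ with $\fF_x^a\subset\fF^a$. Let $\gamma_{x,\eps}:(-\infty,0]\to M$ be any backward calibrated curve of $u_\eps$ ending at $x$. Its {\sf distribution} on a compact interval $I$ is the image under $\gamma_{x,\eps}$ of the normalized Lebesgue measure of $I$.

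\begin{thm}[Main 3]\label{thm:3}
Let $H_0$ be Tonelli.
\begin{enumerate}
\item Consider a regular extension and fix $x\in M$ and $T>0$. As $\eps\to0_+$, the distributions of $\gamma_{x,\eps}$ on arbitrary intervals of length at least $T/\eps$ accumulate only in $\fF^a$. Those on $[-T/\eps,0]$ accumulate only in $\fF^a_x$.
\item Let $\fG$ be a closed face of $\fM$, and let $u$ be a solution of \eqref{eq:0} which does not vanish identically on the support of any $\mu\in\fM$. There is a continuous $a>0$ with $u^a=u$ and $\fF^a=\fG$ if and only if
\begin{enumerate}
\item $\min_{\supp\mu}u<0$ for every $\mu\in\fM$;
\item $\max_{\supp\mu}u>0$ for every $\mu\in\fG$;
\item for each $x$ there are $\mu\in\fG$ and $y\in\supp\mu$ with $u(x)=u(y)+h^\infty(y,x)$.
\end{enumerate}
\item Let $e_0,e_1,\dots$ be smooth functions such that $(e_j)_{j\ge1}$ has dense span in $C(M)$ and $\sum\|e_j\|_{C^j}<\infty$. Let $a=\exp(e_0+\sum_{j\ge1}\xi_je_j)$, with $\xi_j$ independent and uniform in $(-1,1)$. Almost surely, for a.e.\ $x$, either $\fF^a_x$ is a single ergodic measure, or $u^a$ vanishes on the support of every $\mu\in\fF^a_x$.
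\end{enumerate}
\end{thm}

Convergence for $H=H_0+u$ with convex $H_0$ is due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and Ziliotto \cite{Zi} showed that it can fail without convexity. Contact Hamiltonians were treated in \cite{CCIZ} and then by Wang, Yan and Zhang \cite{WYZ}, who obtained \eqref{eq:ua}. Weaker hypotheses are allowed in \cite{Z,CFZZ}. In \cite{WYZ} it is asked whether different $1$-jets can produce limits subject to different Aubry classes, and how the $1$-jet is related to the distribution of the calibrated curves.

Later selection results enlarge the class of perturbations. Chen \cite{C} reaches every critical solution of a convex Hamiltonian by adding a potential $\eps V$. That paper also proves that the minimizing measure in the resulting formula is unique for generic $V$, and Theorem \ref{thm:3}(3) is a counterpart of this for $1$-jets. Ni, Yan and Zavidovique \cite{NYZ} select the elementary solution of an isolated class by means of a discount that changes sign. Within the monotone class, Ni and Zavidovique \cite{NZ} prove convergence for discounts of power type and show that the exponent affects the limit. They also point out that there are counterexamples for flat discounts. Theorem \ref{thm:1} gives the whole range of the monotone class, and it needs neither convexity nor Mather measures. For the question on Aubry classes we obtain the following answer.

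\begin{cor}[Aubry classes]\label{cor}
Let $H_0$ be Tonelli.
\begin{enumerate}
\item Let $C$ be an Aubry class. Some solution $h^\infty(y,\cdot)+k$, with $y\in C$ and $k\in\R$, is the limit for a monotone extension if and only if there is $z\in C$ such that $\min_{\supp\mu}h^\infty(z,\cdot)\le0$ for all $\mu\in\fM$.
\item Let $\mu\in\fM$ be ergodic and not a Dirac mass. There are a smooth $g$ and a continuous $a>0$ such that, for
\[
H(x,p,u)=H_0(x,p-dg(x))+a(x)u,
\]
the limit is $h^\infty(y,\cdot)+g$ for some $y\in\supp\mu$, and $\fF^a=\{\mu\}$. Thus the distributions in Theorem \ref{thm:3}(1) converge to $\mu$ for every $x$.
\end{enumerate}
\end{cor}

\begin{rmk}
The exact symplectic change $p\mapsto p-dg$ does not alter the Euler-Lagrange flow or the Mather measures. Example 2 in Section \ref{s4} shows that it cannot be omitted. The coefficient $a$ in Theorem \ref{thm:3}(2) and Corollary \ref{cor}(2) is only continuous. For smooth positive $1$-jets we describe the closure of the set of limits, and not that set itself.
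\end{rmk}

\subsection{Organization of the article}
Section \ref{s2} collects the facts on viscosity solutions that we use. Theorem \ref{thm:1} is proved in Section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{thm:2} and two examples, and Section \ref{s5} contains the proof of Theorem \ref{thm:3}. Weak KAM theory is recalled in Appendix \ref{a1}, and a lemma on invariant measures is proved in Appendix \ref{a2}.

\section{Preliminary: monotone extensions and their viscosity solutions}\label{s2}

All subsolutions and supersolutions are continuous and are understood in the viscosity sense. By coercivity, subsolutions are Lipschitz. We fix $R>0$ bounding the oscillation of all subsolutions of \eqref{eq:0}. The doubling of variables \cite{Ba} is used in the following form.

\begin{lem}\label{lem:touch}
Let $G_1,G_2\in C(T^*M)$. Let $v$ be Lipschitz with $G_1(x,\partial_xv)\le0$, and let $G_2(x,\partial_xw)\ge0$. If $v-w$ has a maximum at $y$, then there is $p\in T_y^*M$ with
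\[
G_1(y,p)\le0\le G_2(y,p).
\]
\end{lem}

\begin{proof}
In a closed coordinate ball around $y$, maximize $v(x)-w(z)-n|x-z|^2-|x-y|^2$. The maximizers $(x_n,z_n)$ tend to $(y,y)$. With $p_n=2n(x_n-z_n)$ we have
\[
G_1(x_n,p_n+2(x_n-y))\le0\le G_2(z_n,p_n)
\]
for large $n$. Since $v$ is Lipschitz, $p_n$ is bounded, and we pass to a subsequence.
\end{proof}

For an equation that is coercive in $p$ and strictly increasing in the unknown, Lemma \ref{lem:touch} gives the comparison principle. Perron's method then gives a unique solution between any subsolution and supersolution.

If $v$ solves \eqref{eq:0}, then $v-\max v$ is a subsolution and $v-\min v$ is a supersolution of \eqref{eq:e}. Hence $u_\eps$ exists, $|u_\eps|\le R$, and the family is equi-Lipschitz. By stability and uniqueness, $\eps\mapsto u_\eps$ is continuous. Therefore
\[
\Omega(H)=\bigcap_{0<e\le1}\overline{\{u_\eps:0<\eps\le e\}}
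\]
is a nonempty compact connected set of solutions of \eqref{eq:0}.

\subsection{Regular extensions}
The next statement is proved in \cite{WYZ} for the first type of regular extension. For the second type see \cite{Z,CFZZ,C}.

\begin{lem}\label{lem:reg}
For a regular extension of a Tonelli Hamiltonian, $u_\eps$ converges uniformly to the function $u^a$ in \eqref{eq:ua}. This is the largest subsolution $v$ of \eqref{eq:0} with $\int av\,d\mu\le0$ for all $\mu\in\fM$. For each $x$ there is a backward calibrated curve $\gamma=\gamma_{x,\eps}$, that is, $\gamma(0)=x$ and
\begin{equation}\label{eq:cal}
u_\eps(\gamma(t))-u_\eps(\gamma(s))=\int_s^tL(\gamma,\dot\gamma,\eps u_\eps(\gamma))\,d\tau,\qquad s<t\le0.
\end{equation}
The speeds of such curves are bounded independently of $x$ and $\eps$.
\end{lem}

\section{Limits of the viscosity solutions of contact Hamilton-Jacobi equations}\label{s3}

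In this section $H_0$ is only continuous and coercive. We first show that limits are balanced. We then show that a balanced solution is nearly reproduced by any dissipation that is sufficiently concentrated near its zero set.

\begin{prop}\label{prop:nec}
For every monotone extension and every $\eps$, the function $u=u_\eps$ satisfies {\rm(B1)} and {\rm(B2)}. These two conditions are preserved by uniform limits. In particular $\Omega(H)\subset\cS$.
\end{prop}

\begin{proof}
Let $v$ be a subsolution of \eqref{eq:0} and let $y$ maximize $v-u_\eps$. Lemma \ref{lem:touch} gives $p$ with
\[
H(y,p,0)\le0\le H(y,p,\eps u_\eps(y)),
\]
so $u_\eps(y)\ge0$ by (H3). If $w$ is a supersolution and $y$ minimizes $w-u_\eps$, the same lemma gives $H(y,p,\eps u_\eps(y))\le0\le H(y,p,0)$, so $u_\eps(y)\le0$. For a uniformly convergent sequence of functions satisfying (B1) and (B2), take a limit point of the corresponding maximizers or minimizers.
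\end{proof}

If $u\in\cS$, then $\{u\ge0\}$ and $\{u\le0\}$ are nonempty. So $u$ has a zero and $|u|\le R$. It follows that $\cS$ is nonempty and compact.

\begin{prop}\label{prop:pin}
Let $u\in\cS$, $0<\rho<\delta$ and $\sigma>0$. There is $\eta=\eta(u,\rho,\delta,\sigma)>0$ with the following property. Let $F(x,s)$ be continuous and strictly increasing in $s$, with $F(x,0)=0$ and
\begin{align}
|F(x,s)|&\ge\sigma\quad\text{if }|u(x)|\le\rho\text{ and }|s|\ge\delta,\label{eq:strong}\\
|F(x,s)|&\le\eta\quad\text{if }|u(x)|\ge\delta\text{ and }|s|\le R.\label{eq:weak}
\end{align}
Then the solution $U$ of
\begin{equation}\label{eq:F}
H_0(x,\partial_xU)+F(x,U)=0
\end{equation}
satisfies $\|U-u\|_\infty\le3\delta$.
\end{prop}

\begin{proof}
\textbf{Step 1: a strict supersolution where $u$ is negative.}
Let $k=\max\{u+\rho/4,0\}$. For $\lambda\in(0,1]$ consider
\[
H_0(x,\partial_xv)+k(x)(v-u)+\lambda(v-u-1)=0.
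\]
Here $u$ is a subsolution and $u+1$ is a supersolution. So there is a solution $v_\lambda$ with $u\le v_\lambda\le u+1$, and these solutions are equi-Lipschitz.

Let $v$ be a limit point as $\lambda\to0$. Then $v\ge u$ and $H_0(x,\partial_xv)+k(v-u)=0$, so $v$ is a subsolution of \eqref{eq:0}. By (B1), $v-u$ has a maximum point $y$ with $k(y)>0$. Lemma \ref{lem:touch} gives
\[
H_0(y,p)+k(y)(v-u)(y)\le0\le H_0(y,p).
\]
Hence $\max(v-u)\le0$. This proves that $v_\lambda\to u$ uniformly.

Consequently, for every $\tau\in(0,1/2)$ there is $\lambda>0$ such that
\begin{equation}\label{eq:vl}
u\le v_\lambda\le u+\tau\ \text{ on }M,\qquad H_0(x,\partial_xv_\lambda)\ge\lambda/2\ \text{ in }\{u<-\rho/4\}.
\end{equation}

\textbf{Step 2: the upper barrier.}
Take a smooth $\theta:M\to[0,1]$ equal to $0$ on $\{u\le-3\rho/4\}$ and to $1$ on $\{u\ge-\rho/2\}$. The functions $v_\lambda$ are equi-Lipschitz and $H_0$ is uniformly continuous on compact sets. So we can fix $\tau<\min\{1,\delta\}/2$, and then $\lambda$ as in \eqref{eq:vl}, such that
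\[
H_0\big(x,\partial_x(v_\lambda+3\tau\theta)\big)\ge-\sigma\quad\text{in }\{u<-\rho/4\}.
\]
Put
\[
W=2\delta+\min\{v_\lambda+3\tau\theta,\ u+2\tau\}.
\]
Then $u+2\delta\le W\le u+3\delta$. We claim that $W$ is a supersolution of \eqref{eq:F} whenever $\eta\le\lambda/2$. We check this on three open sets that cover $M$.
\begin{itemize}
\item In $\{u>-\rho/2\}$ we have $W=u+2\tau+2\delta>0$. So $H_0(x,\partial_xW)\ge0$ and $F(x,W)\ge0$.
\item In $\{-\rho<u<-\rho/4\}$ we have $H_0(x,\partial_xW)\ge-\sigma$, because a minimum of two supersolutions is a supersolution. Also $W\ge\delta$, so $F(x,W)\ge\sigma$ by \eqref{eq:strong}.
\item In $\{u<-3\rho/4\}$ we have $W=v_\lambda+2\delta$, so $H_0(x,\partial_xW)\ge\lambda/2$. Where $W\ge0$ we have $F(x,W)\ge0$. Where $W<0$ we have $u<-2\delta$ and $W\ge-R$, so $F(x,W)\ge-\eta$ by \eqref{eq:weak}.
\end{itemize}
By comparison, $U\le W\le u+3\delta$.

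\textbf{Step 3: the lower barrier.}
Let $k'=\max\{\rho/4-u,0\}$ and let $w_\lambda$ solve
\[
H_0(x,\partial_xw)+k'(x)(w-u)+\lambda(w-u+1)=0.
\]
Then $u-1\le w_\lambda\le u$, and the family is equi-Lipschitz. A limit point $w$ is a supersolution of \eqref{eq:0}. By (B2), $w-u$ has a minimum point $y$ with $k'(y)>0$. There Lemma \ref{lem:touch} gives $H_0(y,p)\le0\le H_0(y,p)+k'(y)(w-u)(y)$. So $w_\lambda\to u$, and for small $\lambda$ we have $H_0(x,\partial_xw_\lambda)\le-\lambda/2$ in $\{u>\rho/4\}$.

Take a smooth $\theta':M\to[0,1]$ equal to $0$ on $\{u\ge3\rho/4\}$ and to $1$ on $\{u\le\rho/2\}$. Choose $\tau'$ and then $\lambda'$ as in Step 2, with $u-\tau'\le w_{\lambda'}$, and put
\[
W'=-2\delta+\max\{w_{\lambda'}-3\tau'\theta',\ u-2\tau'\}.
\]
A maximum of two subsolutions is a subsolution. So the three verifications of Step 2, with the signs reversed, show that $W'$ is a subsolution of \eqref{eq:F} when $\eta\le\lambda'/2$. Thus $U\ge u-3\delta$. We take $\eta=\min\{\lambda,\lambda'\}/2$, which does not depend on $F$.
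\end{proof}

It remains to place one such dissipation at each scale of the variable $u$.

\medskip
\noindent{\it Proof of Theorem \ref{thm:1}:}
We already know that $\Omega(H)$ is a nonempty compact connected subset of $\cS$. Conversely, let $\cK$ be such a subset. Any two points of $\cK$ are joined by finite chains in $\cK$ with arbitrarily small steps. So there is a sequence $u^j\in\cK$, $j\ge1$, whose set of limit points is $\cK$ and which satisfies $\|u^{j+1}-u^j\|_\infty\to0$. Put
\[
r_j=2^{-j^2},\qquad \delta_k=\frac2{k-2}+\max_{k-2\le j\le k}\|u^j-u^k\|_\infty\quad(k\ge3).
\]
Then $\delta_k\to0$. Choose smooth functions as follows:
\begin{itemize}
\item $\chi_j:M\to[0,1]$ equals $1$ on $\{|u^j|\le1/j\}$ and $0$ on $\{|u^j|\ge2/j\}$;
\item $\psi_j:\R\to[-1,1]$ is odd and nondecreasing, and equals $0$ on $[0,r_{j+1}]$ and $1$ on $[r_j,\infty)$;
\item $\phi_j:\R\to[-1,1]$ is odd, has bounded derivatives of each order, vanishes on $[0,r_j]$, and has positive derivative on $(r_j,\infty)$.
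\end{itemize}
Choose $\sigma_j>0$ recursively. Writing $\eta_k=\eta(u^k,1/k,\delta_k,\sigma_k)$ for $k\ge3$, we require
\[
\sigma_j\|\chi_j\psi_j\|_{C^j}\le2^{-j},\qquad \sigma_j\le2^{-j}\eta_k\quad(3\le k<j).
\]
Afterwards choose $b_j>0$ with
\[
b_j\|\phi_j\|_{C^j}\le2^{-j},\qquad b_j\le2^{-j}\eta_k\quad(3\le k\le j+1).
\]
The function
\[
f(x,r)=\sum_{j\ge1}\sigma_j\chi_j(x)\psi_j(r)+\sum_{j\ge1}b_j\phi_j(r)
\]
is smooth and vanishes at $r=0$. Its derivative $\partial_rf$ is bounded, and positive for $r\ne0$. So $H=H_0+f$ is a monotone extension.

For small $\eps$, define $k=k(\eps)$ by $kr_k\le\eps<(k-1)r_{k-1}$. We check that $F(x,s)=f(x,\eps s)$ satisfies the hypotheses of Proposition \ref{prop:pin} for the data $(u^k,1/k,\delta_k,\sigma_k)$.

Suppose $|u^k(x)|\le1/k$ and $|s|\ge\delta_k$. Then $\chi_k(x)=1$ and $|\eps s|\ge r_k$. No term of $f(x,\eps s)$ has sign opposite to $s$, so $|F(x,s)|\ge\sigma_k$.

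Suppose $|u^k(x)|\ge\delta_k$ and $|s|\le R$. For large $k$ we have $|\eps s|\le R(k-1)r_{k-1}\le r_{k-2}$. Hence $\psi_j(\eps s)=0$ for $j\le k-3$, and $\phi_j(\eps s)=0$ for $j\le k-2$. For $k-2\le j\le k$ we have $|u^j(x)|\ge2/j$, so $\chi_j(x)=0$. Therefore
\[
|F(x,s)|\le\sum_{j>k}\sigma_j+\sum_{j\ge k-1}b_j\le\eta_k.
\]

Proposition \ref{prop:pin} now gives $\|u_\eps-u^{k(\eps)}\|_\infty\le3\delta_{k(\eps)}$. As $\eps\to0_+$, the index $k(\eps)$ tends to infinity and takes every large integer value. So $\Omega(H)=\cK$.

Finally we show that $\cS$ is connected. Given two points of $\cS$, let $f_0$ and $f_1$ be the functions just constructed for them. Let $u_{\eps,t}$ be the solution for $H_0+(1-t)f_0+tf_1$, where $t\in[0,1]$. This family is precompact and continuous in $(\eps,t)$. Thus
\[
\bigcap_{0<e\le1}\overline{\{u_{\eps,t}:0<\eps\le e,\ 0\le t\le1\}}
\]
is connected and contains the two given points. By stability and Proposition \ref{prop:nec} it lies in $\cS$. The last two assertions of the theorem follow by taking $\cK$ to be a point, and $\cK=\cS$. \qed

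\section{Peierls barrier's interpretation of the balanced solutions}\label{s4}

From now on $H_0$ is Tonelli, with Lagrangian $L_0$. The labels (F1)--(F5) refer to Appendix \ref{a1}.

\begin{lem}\label{lem:b2}
A solution $u$ of \eqref{eq:0} satisfies {\rm(B2)} if and only if $\{u\le0\}$ meets the support of every $\mu\in\fM$. In that case, if $y\in\cA$ and $u(y)\ge0$, then the closure of the orbit of $y$ contains a zero of $u$.
\end{lem}

\begin{proof}
Assume (B2) and let $\mu\in\fM$. Take a smooth $V\ge0$ whose zero set is $\supp\mu$. By (F3), $L_0+V$ has critical value $0$. So there is a solution $w$ of $H_0(x,\partial_xw)=V(x)$, and it is a supersolution of \eqref{eq:0}. At any minimum point $y$ of $w-u$, Lemma \ref{lem:touch} gives $H_0(y,p)\le0\le H_0(y,p)-V(y)$, so $y\in\supp\mu$. By (B2), one of these points lies in $\{u\le0\}$.

For the converse, let $w$ be a supersolution and let $N$ be the set of minimum points of $w-u$. It suffices to find $\mu\in\fM$ supported in $N$. Let $x\in N$ and $n\ge1$. By (F5) there is a curve $\gamma:[-1/n,0]\to M$ from some $x'$ to $x$ with
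\[
w(x)-w(x')\ge\int L_0(\gamma,\dot\gamma)\,dt\ge u(x)-u(x').
\]
Since $x\in N$, equality holds. Thus $x'\in N$ and $\gamma$ is calibrated by $u$. Repeating this gives a backward calibrated curve that lies in $N$ at all times $-j/n$. Its speed is bounded independently of $n$, so it stays within distance $O(1/n)$ of $N$. By (F3), its time averages accumulate at a measure of $\fM$ supported in that neighborhood. Let $n\to\infty$ and use the compactness of $\fM$.

For the last assertion, the closure of the orbit of $y$ carries an invariant measure, so it meets $\{u\le0\}$. It is connected, so it contains a zero of $u$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2}(1):}
Let $Z$ be a transversal and $u=h_Z$. By (F1), $u$ is a solution and $u\le0$ on $Z$. So (B2) holds by Lemma \ref{lem:b2}. Given $x$, choose $z\in Z$ with $u(x)=h^\infty(z,x)$. Since $u(x)\le u(z)+h^\infty(z,x)$, we have
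\begin{equation}\label{eq:zero}
u(x)=h^\infty(z,x),\qquad u(z)=0.
\end{equation}
For any subsolution $v$ it follows that $v(x)-u(x)\le v(z)=v(z)-u(z)$. This gives (B1).

Conversely, let $u\in\cS$. By Lemma \ref{lem:b2}, $Z=\cA\cap\{u\le0\}$ is a transversal, and $u\le h_Z$ by (F1). Let $\zeta$ be the subsolution in (F4), and put $v_t=(1-t)h_Z+t\zeta$ for $t\in(0,1)$. By convexity,
\[
H_0(x,\partial_xv_t)\le tH_0(x,\partial_x\zeta(x))\le0
\]
almost everywhere, hence in the viscosity sense. By (B1), $v_t-u$ has a maximum point $y_t$ with $u(y_t)\ge0$. Lemma \ref{lem:touch} gives $H_0(y_t,\partial_x\zeta(y_t))\ge0$, so $y_t\in\cA$.

Letting $t\to0$, we obtain a maximum point $y\in\cA$ of $h_Z-u$ with $u(y)\ge0$. By Lemma \ref{lem:b2}, the closure of its orbit contains a point $z$ with $u(z)=0$. In particular $z\in Z$. By (F2),
\[
\max(h_Z-u)=h_Z(z)-u(z)\le0.
\]
Hence $u=h_Z$. \qed

\medskip
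Now let $a$ be a $1$-jet and $u=u^a$. For $\mu\in\fM$,
\[
\int\big(h^\infty(y,x)-u(x)\big)a\,d\mu=\int\big(u(y)+h^\infty(y,x)-u(x)\big)a\,d\mu+\Big(-\int au\,d\mu\Big).
\]
Both terms on the right are nonnegative, continuous and affine in $\mu$. The left side vanishes exactly on $\fF_x^a$. So $\fF^a$ and $\fF^a_x$ are nonempty closed faces of $\fM$, and
\begin{equation}\label{eq:face}
\fF^a_x=\{\mu\in\fF^a:\ u(x)=u(y)+h^\infty(y,x)\text{ for all }y\in\supp\mu\}.
\end{equation}

\noindent{\it Proof of Theorem \ref{thm:2}(2):}
Let $u=u^a$. The inequalities $\int au\,d\mu\le0$ show that $Z=\cM\cap\{u\le0\}$ is a transversal, and $u\le h_Z$ as before. Given $x$, take $\mu\in\fF^a_x$. Since $\int au\,d\mu=0$, the support of $\mu$ meets $\{u\ge0\}$. By Lemma \ref{lem:b2} it contains a zero $z$ of $u$. Then \eqref{eq:face} gives $u(x)=h^\infty(z,x)\ge h_Z(x)$. So $u=h_Z$. The transversals contained in $\cM$ form a compact set for the Hausdorff distance, and $Z\mapsto h_Z$ is continuous. This proves one inclusion.

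Conversely, let $Z\subset\cM$ be a transversal, $u=h_Z$ and $\delta>0$. Take a smooth $\chi_0\ge0$ which is positive on $Z$ and supported in $\{u<\delta\}$. Then $\int\chi_0(u-\delta)\,d\mu<0$ on the compact set $\fM$. Adding a small constant to $\chi_0$, we get a smooth $a_0>0$ with $\int a_0(u-\delta)\,d\mu<0$ on $\fM$.

Let $Z_0=\cM\cap\{u=0\}$. Take a smooth $\chi\ge0$ which is positive on $Z_0$ and supported in $\{|u|<\delta\}$, and put $a=a_0+t\chi$ with $t>0$. Then $\int a(u-\delta)\,d\mu\le0$ on $\fM$, so $u^a\ge u-\delta$ by Lemma \ref{lem:reg}.

Cover $Z_0$ by finitely many open balls $B_j\subset\{\chi>0\}$ centered in $Z_0$. Take them so small that $y\mapsto u(y)+h^\infty(y,x)$ oscillates by at most $\delta$ on each ball, for every $x$. By the definition of $\cM$ and the ergodic decomposition, there are ergodic $\mu_j\in\fM$ with $\mu_j(B_j)>0$. Since $\int\chi(u+\delta)\,d\mu_j>0$, we can fix $t$ so large that
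\[
\int a(u+\delta)\,d\mu_j\ge0\quad\text{for all }j.
\]

Given $x$, let $z$ be as in \eqref{eq:zero} and choose $j$ with $z\in B_j$. The function $u+h^\infty(\cdot,x)$ is a difference of two subsolutions. By (F2) and ergodicity it is constant on $\supp\mu_j$. That support meets $B_j$, so the constant is at most $u(x)+\delta$. Using $\mu_j$ in \eqref{eq:ua}, we get
\[
u^a(x)\le u(x)+\delta-\frac{\int au\,d\mu_j}{\int a\,d\mu_j}\le u(x)+2\delta.
\]
Thus $\|u^a-u\|_\infty\le2\delta$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}(1):}
Suppose $z\in C$ has the stated property, and put $u=h^\infty(z,\cdot)$. Then $Z=\cA\cap\{u\le0\}$ is a transversal containing $z$, so $u\le h_Z\le u$. By Theorems \ref{thm:1} and \ref{thm:2}, $u$ is a limit.

Conversely, suppose $u=h^\infty(y,\cdot)+k$ is a limit, so that $u=h_Z$ for a transversal $Z$. Applying \eqref{eq:zero} at $x=y$ gives $z\in Z$ with $k=h^\infty(z,y)$ and $h^\infty(y,z)+k=0$. So $z\in C$. By (F1), $h^\infty(z,\cdot)\le u\le u(z)+h^\infty(z,\cdot)$. Hence $h^\infty(z,\cdot)=u$, which is nonpositive on $Z$. \qed

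\subsection{A comparison with the regular extensions}
For $H_0=\frac12|p|^2+V(x)$ with $\max V=0$, every point of $\cA$ carries a Dirac Mather measure. The only transversal is $\cA$, so every monotone extension has the limit $h_\cA$. The situation changes when there is motion on $\cA$. Below, $\T=\R/2\pi\mathbb Z$ and $g\in C^\infty(\T)$.

\medskip
\noindent{\bf Example 1.}
On $\T$ let $L_0=\frac12(v-1+\cos x)^2+g'(x)v$. Crossing the rest point $0$ costs arbitrarily little, so $h^\infty(y,x)=g(x)-g(y)$. Here $\cA=\T$ and $\cM=\{0\}$. Every regular extension selects $g-g(0)$, whereas
\[
\cS=\{g-s:\ g(0)\le s\le\max g\}.
\]
Thus the two sets in Theorem \ref{thm:2} can differ.

\medskip
\noindent{\bf Example 2.}
On $\T^2$ let
\[
L_0=\tfrac12(v_1-1)^2+g'(x_1)v_1+\tfrac12v_2^2+\tfrac12\sin^2x_2.
\]
The Aubry classes are the periodic orbits $\{x_2=0\}$ and $\{x_2=\pi\}$. For $y$ on them, $h^\infty(y,x)=g(x_1)-g(y_1)+1\mp\cos x_2$, respectively. So $\cS$ consists of the functions
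\[
g(x_1)+\min\{1-\cos x_2-s_0,\ 1+\cos x_2-s_\pi\},\qquad s_0,s_\pi\in[\min g,\max g].
\]
For a regular extension, $s_0$ and $s_\pi$ are the $a$-weighted means of $g$ on the two orbits. The limit is subject to a single class exactly when $|s_0-s_\pi|\ge2$. Hence either class can be selected by a smooth positive $1$-jet if and only if $\max g-\min g>2$. It can be selected by some monotone extension if and only if $\max g-\min g\ge2$.

\section{Distribution of the backward calibrated curves}\label{s5}

\noindent{\it Proof of Theorem \ref{thm:3}(1):}
We use ordinary time averages, as in \cite{NZ}. Write $u=u^a$ and $\gamma=\gamma_{x,\eps}$. For $I=[s,t]\subset(-\infty,0]$ let
\[
D_\eps(I)=\int_IL_0(\gamma,\dot\gamma)\,d\tau-u(\gamma(t))+u(\gamma(s)).
\]
This quantity is nonnegative and additive in $I$. Since the speeds are bounded and $u_\eps\to u$, equation \eqref{eq:cal} gives, uniformly in $I$,
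\begin{equation}\label{eq:def}
D_\eps(I)=\eps\int_Ia(\gamma,\dot\gamma)\,u(\gamma)\,d\tau+o(\eps|I|)+o(1).
\end{equation}

Let $|I_\eps|\ge T/\eps$. Along a sequence $\eps\to0_+$, suppose that the time averages of $(\gamma,\dot\gamma)$ on $I_\eps$ converge. The limit is a closed measure, and it has zero action by \eqref{eq:cal}. By (F3) it is a Mather measure; let $\mu$ be its projection. Dividing \eqref{eq:def} by $\eps|I_\eps|$ gives $\int au\,d\mu\ge0$. By Lemma \ref{lem:reg}, $\mu\in\fF^a$.

If $I_\eps=[-T/\eps,0]$, then \eqref{eq:def} also gives $D_\eps(I_\eps)\to T\int au\,d\mu=0$. Let $y\in\supp\mu$. The curves spend a positive proportion of $I_\eps$ in each neighborhood of $y$. So there are $t_\eps\in I_\eps$ with $t_\eps\to-\infty$ and $\gamma(t_\eps)\to y$. Since $D_\eps([t_\eps,0])\to0$, we get $h^\infty(y,x)\le u(x)-u(y)$. The reverse inequality is in (F1), so $\mu\in\fF^a_x$ by \eqref{eq:face}. \qed

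\medskip
To prescribe the face we need the following lemma. Its first part is the flow version of a result of Israel and Phelps \cite{IP} and Jenkinson \cite{J}. The proof is postponed to Appendix \ref{a2}.

\begin{lem}\label{lem:erg}
\leavevmode
\begin{enumerate}
\item For every nonempty closed face $\fG$ of $\fM$ there is $\phi\in C(\cA)$ such that $\int\phi\,d\mu\le0$ on $\fM$, with equality exactly on $\fG$.
\item Let $q,k\in C(\cA)$ have positive integral against every $\mu\in\fM$, and let $k\ge0$. There is $b\in C(\cA)$ with $b\ge0$ and $\int bk\,d\mu=\int q\,d\mu$ for all $\mu\in\fM$.
\end{enumerate}
\end{lem}

\noindent{\it Proof of Theorem \ref{thm:3}(2):}
Suppose $u=u^a$ and $\fG=\fF^a$. Since $u$ vanishes identically on no support, $\int au\,d\mu\le0$ gives (a), and $\int au\,d\mu=0$ gives (b). Condition (c) follows from \eqref{eq:face}.

Conversely, assume (a)--(c). By (c), $\fG$ is nonempty; let $\phi$ be given by Lemma \ref{lem:erg}(1). Write $u_\pm=\max\{\pm u,0\}$. By (b) and compactness, there is $K>0$ such that $\int(u+Ku_+^2)\,d\mu>0$ on $\fG$, hence on an open neighborhood of $\fG$ in $\fM$. Outside that neighborhood, $\int\phi\,d\mu$ is bounded above by a negative constant. So for large $N$ the function
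\[
q=u+Ku_+^2-N\phi
\]
has positive integral against every $\mu\in\fM$. By (a), so does $k=u_-^2$.

Let $b$ be given by Lemma \ref{lem:erg}(2), extended to a nonnegative continuous function on $M$, and put
\[
a=1+Ku_++bu_-.
\]
Then $au=u+Ku_+^2-bu_-^2$, and therefore
\begin{equation}\label{eq:N}
\int au\,d\mu=N\int\phi\,d\mu\qquad\text{for all }\mu\in\fM.
\end{equation}
By Lemma \ref{lem:reg}, $u\le u^a$. For $\mu\in\fG$ we have $\int a(u^a-u)\,d\mu\le0$, so $u^a=u$ on $\supp\mu$. With $y$ as in (c),
\[
u^a(x)\le u^a(y)+h^\infty(y,x)=u(x).
\]
So $u^a=u$, and \eqref{eq:N} gives $\fF^a=\fG$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:3}(3):}
By \eqref{eq:ua}, $u^a(x)$ is continuous in $(\xi,x)$ and Lipschitz in each $\xi_j$. By Fubini's theorem, almost surely and for a.e.\ $x$, all the partial derivatives $\partial_{\xi_j}u^a(x)$ exist. Fix such $\xi$ and $x$, and let $\mu\in\fF_x^a$.

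As a function of $\xi_j$, the quotient in \eqref{eq:ua} for this $\mu$ lies above $u^a(x)$ and touches it at the given point. So the two derivatives agree. By \eqref{eq:face},
\[
\partial_{\xi_j}u^a(x)=\frac{\int(h^\infty(y,x)-u^a(x))\,e_j\,a\,d\mu}{\int a\,d\mu}=-\frac{\int e_j\,u^a\,a\,d\mu}{\int a\,d\mu}.
\]
The $e_j$ have dense span. Hence the signed measure $u^aa\,\mu/\int a\,d\mu$ is the same for all $\mu\in\fF_x^a$.

The extreme points of the face $\fF^a_x$ are ergodic. If there is only one, it is the whole face. If there are two, they are mutually singular, so the common signed measure is zero. Then $u^a$ vanishes on $\supp\mu$ for all $\mu\in\fF^a_x$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}(2):}
Since $\mu$ is ergodic and not a Dirac mass, some $y\in\supp\mu$ is not a rest point. A small ball $B$ around $y$ contains no complete orbit, hence no support of a measure in $\fM$. Choose a smooth $g$ such that $u=h^\infty(y,\cdot)+g$ is positive at $y$ and negative outside $B$.

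The Hamiltonian $H_0(x,p-dg)$ has the same Mather measures as $H_0$. Its Peierls barrier is $h^\infty(z,x)+g(x)-g(z)$, and $u$ is one of its critical solutions. Conditions (a)--(c) hold for this Hamiltonian with $\fG=\{\mu\}$. The conclusion follows from Theorem \ref{thm:3}(1) and (2). \qed

\appendix

\section{Weak KAM theory for Tonelli Lagrangians}\label{a1}

Let $H_0$ be Tonelli with critical value $0$. Let $h^t(y,x)$ be the minimal action of $L_0$ over curves from $y$ to $x$ in time $t$. For $t\ge1$ these functions are equi-Lipschitz. The {\sf Peierls barrier} and the {\sf projected Aubry set} are
\[
h^\infty=\liminf_{t\to\infty}h^t,\qquad \cA=\{y:h^\infty(y,y)=0\}.
\]
Two points $y,z\in\cA$ are in the same {\sf Aubry class} if $h^\infty(y,z)+h^\infty(z,y)=0$. A compactly supported probability measure on $TM$ is {\sf closed} if it annihilates $d\psi(x)\cdot v$ for all $\psi\in C^1(M)$. We use the following standard facts \cite{F,FS,M,Ma}.

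\begin{description}
\item[(F1)] The increment of a subsolution along a curve is at most the action of the curve. Curves along which equality holds are called calibrated, and they have uniformly bounded speed. In particular $v(x)-v(y)\le h^\infty(y,x)$ for every subsolution $v$. The barrier $h^\infty$ is Lipschitz and satisfies the triangle inequality. Each $-h^\infty(\cdot,x)$ is a subsolution. For every nonempty closed set $Z$, the function $\min_{z\in Z}h^\infty(z,\cdot)$ is a solution.
\item[(F2)] The set $\cA$ is the projection of a compact invariant Lipschitz graph $\{(y,v(y))\}$. So the Euler-Lagrange flow induces a continuous flow $\varphi^t$ on $\cA$. Its orbits are calibrated by every subsolution. Hence the difference of two subsolutions is constant on the closure of each orbit.
\item[(F3)] For any Tonelli Lagrangian, the minimum of the action over closed measures is minus the critical value. The minimizers are the {\sf Mather measures}. For $L_0$ they are exactly the invariant probability measures on the graph in (F2). Thus their projections form the compact convex set $\fM$ of $\varphi^t$-invariant probability measures on $\cA$. The {\sf projected Mather set} $\cM$ is the closure of the union of their supports.
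\item[(F4)] There is a $C^1$ subsolution $\zeta$ with $H_0(x,\partial_x\zeta(x))<0$ for all $x\notin\cA$.
\item[(F5)] Every supersolution $w$ satisfies $w(x)\ge\min_y\{w(y)+h^t(y,x)\}$ for $t>0$. This is the comparison principle for $\partial_tU+H_0(x,\partial_xU)=0$, applied to $w$ and to the Lax-Oleinik solution with initial value $w$.
\end{description}

\section{The proof of Lemma \ref{lem:erg}}\label{a2}

For $\psi\in C(\cA)$ put $\psi_T=\frac1T\int_0^T\psi\circ\varphi^t\,dt$. It has the same integral as $\psi$ against each $\mu\in\fM$. If all these integrals exceed $c$, then $\psi_T>c$ on $\cA$ for all large $T$. Indeed, otherwise a limit of orbit averages would be an invariant measure with $\int\psi\,d\mu\le c$.

\smallskip
(1) The set $\fM$ is a metrizable Choquet simplex, and every closed face of such a simplex is exposed \cite{Al}. That is, there is a continuous affine $\Phi\le0$ on $\fM$ whose zero set is $\fG$. The functions $\mu\mapsto\int\psi\,d\mu$ are uniformly dense among the continuous affine functions on $\fM$ \cite{Al}. So we can write
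\[
\Phi(\mu)=\sum_{n\ge0}\int\psi^n\,d\mu,\qquad \max_{\mu\in\fM}\Big|\int\psi^n\,d\mu\Big|<2^{-n}\quad(n\ge1),
\]
with $\psi^n\in C(\cA)$. Replacing each $\psi^n$ by a long time average, we may assume $\|\psi^n\|_\infty\le2^{-n}$ for $n\ge1$. Then $\phi=\sum_n\psi^n$ has the required property.

\smallskip
(2) Replacing $q$ by a time average, we may assume $q>0$. There are constants $c,C>0$ with $\int_{-s}^0k(\varphi^ry)\,dr\ge cs-C$ for all $s\ge0$ and $y\in\cA$. Hence
\[
b(y)=\int_{-\infty}^0q(\varphi^sy)\exp\Big(-\int_s^0k(\varphi^ry)\,dr\Big)\,ds
\]
converges uniformly and defines a positive continuous function. Along orbits it satisfies
\[
\frac{d}{dt}\,b(\varphi^ty)=(q-kb)(\varphi^ty).
\]
Integrating over $t\in[0,1]$ and against an invariant measure $\mu$ gives $\int(q-kb)\,d\mu=0$. \qed

\end{document}
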